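\documentclass[12pt]{amsart}
\usepackage[a4paper,margin=26mm]{geometry}
\usepackage{amsmath,amssymb,mathtools,mathrsfs,relsize}
\usepackage[T1]{fontenc}
\usepackage[bbgreekl]{mathbbol}
\usepackage[colorlinks=true]{hyperref}
\DeclareSymbolFontAlphabet{\mathbb}{AMSb}
\DeclareSymbolFontAlphabet{\mathbbl}{bbold}
\newcommand{\Prism}{{\mathlarger{\mathbbl{\Delta}}}}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{mainthm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{construction}[thm]{Construction}
\newtheorem{setting}[thm]{Setting}

\newcommand{\bL}{\mathbb{L}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
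\newcommand{\sA}{\mathscr{A}}
\newcommand{\sS}{\mathscr{S}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fU}{\mathfrak{U}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\oR}{\overline{R}}
\newcommand{\oS}{\overline{\mathfrak{S}}}
\newcommand{\logX}{(\fX,\cM_{\fX})}
\newcommand{\logS}{(\widehat{\sS}_{K}^{\Sigma},\cM_{\widehat{\sS}_{K}^{\Sigma}})}
\newcommand{\et}{\text{\rm\'et}}
\newcommand{\ket}{\text{\rm k\'et}}
\newcommand{\isom}{\stackrel{\sim}{\to}}
\newcommand{\Vect}{\mathrm{Vect}}
\newcommand{\Glue}{\mathrm{Glue}}
\newcommand{\Laur}{\mathrm{Laur}^{\varphi}}
\newcommand{\Loc}{\mathrm{Loc}_{\bZ_{p}}}
\newcommand{\Rep}{\mathrm{Rep}_{\bZ_{p}}(\cG)}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Sh}{\mathrm{Sh}}
\newcommand{\Spf}{\mathrm{Spf}}

\title[Gluing log prismatic $F$-crystals]{A gluing construction of the log prismatic realization on Shimura varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

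\begin{document}

\begin{abstract}
We give a short proof of Inoue's theorem that the prismatic realization on a Shimura variety of Hodge type extends to the integral toroidal compactification. The extension is glued from the prismatic realization on the interior and the Laurent $F$-crystal attached to the generic fiber. An elementary lemma on Frobenius pullbacks shows that the result is locally free. The proof uses no log abelian varieties, log $p$-divisible groups, or Kummer log flat descent.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A Shimura variety attached to a datum $(G,X)$ is expected to carry a family of motives with $G$-structure, which degenerates along the boundary of a toroidal compactification. Although this family is conjectural, one can ask for its realization in each cohomology theory. On integral canonical models, the prismatic realization was constructed by Imai--Kato--Youcis \cite{IKY23,IKY24}. In the Hodge type case, Inoue \cite{Ino25a} extended it to the compactifications of \cite{Mad19}, as an $F$-crystal on the log prismatic site of \cite{Kos22,KY25}. The purpose of this paper is to give a simpler proof of Inoue's theorem.

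We fix the notation. Let $(G,X)$ be a Shimura datum of Hodge type, and let $v$ be a place of its reflex field $E$ above a prime $p>2$. Let $\cG$ be a reductive $\bZ_{p}$-model of $G_{\bQ_{p}}$, and let $K=K_{p}K^{p}$ with $K_{p}=\cG(\bZ_{p})$ and $K^{p}$ neat and sufficiently small. We write $\Sh_{K}$ for the Shimura variety over $E_{v}$ and $\sS_{K}$ for its integral canonical model \cite{Kis10}. Let $\sS_{K}^{\Sigma}$ be the toroidal compactification for a smooth projective cone decomposition $\Sigma$ as in Setting \ref{setting shimura}, with the log structure given by the boundary. A hat denotes $p$-adic completion.

The tower of levels at $p$ defines a $\bZ_{p}$-linear exact tensor functor $\omega_{\et}\colon \Rep\to\Loc(\Sh_{K})$. It has a unique extension $\omega_{\ket}$ with values in Kummer \'etale local systems on the generic fiber of $\logS$. The prismatic realization of \cite{IKY23} is a $\bZ_{p}$-linear exact tensor functor
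\[
\omega_{\Prism}\colon\Rep\to\Vect^{\varphi}((\widehat{\sS}_{K})_{\Prism})
\]
whose \'etale realization $T_{\et}\circ\omega_{\Prism}$ is the restriction of $\omega_{\et}$ to $(\widehat{\sS}_{K})_{\eta}$. The following is the main theorem of \cite{Ino25a}.

\begin{mainthm}[see Theorem \ref{log pris realization}]\label{main realization}
Up to isomorphism, there is exactly one $\bZ_{p}$-linear exact tensor functor
\[
\omega_{\Prism,\log}\colon\Rep\to\Vect^{\varphi}(\logS_{\Prism})
\]
such that $T_{\et}\circ\omega_{\Prism,\log}\cong\omega_{\ket}$ and $\omega_{\Prism,\log}|_{\widehat{\sS}_{K}}\cong\omega_{\Prism}$.
\end{mainthm}

The proof in \cite{Ino25a} starts from the moduli theory of log abelian varieties of Kajiwara--Kato--Nakayama, which provides a log $p$-divisible group on $\sS_{K}^{\Sigma}$. It then builds a log prismatic Dieudonn\'e functor by means of Kummer log flat crystals and several descent theorems. Finally, it obtains the $\cG$-structure from the bi-exactness theorem for analytic log prismatic $F$-crystals in \cite{Ino25b}. We replace these three steps by the following result and its version with $\cG$-structure.

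\begin{mainthm}[see Theorem \ref{extension}]\label{main extension}
Let $\fX$ be a quasi-compact smooth $p$-adic formal scheme over $W(k)$, where $k$ is a perfect field of characteristic $p$. Let $\cM_{\fX}$ be the log structure of a relative normal crossings divisor with complement $\fU$. Let $\bL$ be a Kummer \'etale $\bZ_{p}$-local system on $\logX_{\eta}$ whose monodromy along the divisor is pro-$p$. Suppose that $\bL|_{\fU_{\eta}}$ is the \'etale realization of a prismatic $F$-crystal $\cE_{\circ}$ on $\fU$ of height in $[0,p-1]$. Then $\cE_{\circ}$ extends to a log prismatic $F$-crystal on $\logX$ with \'etale realization $\bL$.
\end{mainthm}

The idea is as follows. Locally, $\fX=\Spf(R)$ and the divisor is $t=0$, and we look for a vector bundle on the Breuil--Kisin ring $R[[u]]$. Modulo each power of $p$, the local system $\bL$ provides one where $u\neq0$, and $\cE_{\circ}$ provides one on the formal neighborhood of the locus $u=0$, $t\neq0$. Only the locus $u=t=0$ is missing. It has codimension two, so Frobenius structures, descent data and reductions to $\cG$ extend over it automatically. The one real question is whether the module itself extends to a projective module. The obstructions are finitely generated modules supported on $u=t=0$ which inherit a Frobenius structure of height at most $p-1$, and a short computation shows that all such modules vanish (Lemma \ref{vanishing}).

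Besides standard facts on the log prismatic site and on torsors, we use three inputs. The first is the theory without log structures on the interior \cite{ALB23,GR24,IKY23}. The second is the description of local systems by Laurent $F$-crystals (Theorem \ref{laurent}), through which $T_{\et}$ is defined; it involves no integral structure. The third is Grothendieck's theorem that semi-abelian reduction forces unipotent monodromy.

\begin{rem}\label{earlier work}
Constructing a Breuil--Kisin module as an intersection is the method behind the purity theorems of Tsuji, Moon, Du--Liu--Moon--Shimizu \cite{DLMS24}, and Guo \cite[Theorem E]{Guo26}; see \cite[\S1.3]{Guo26} for the history. An application to log crystalline local systems by Guo--Inoue--Yang is announced there. In general, this method yields modules which need not be projective. That small height should give projectivity is an idea we take from Vasiu--Zink \cite{VZ10} and Liu--Moon \cite{LM20}, who work without log structures. The comparison of an ideal with its Frobenius pullback is in the spirit of \cite[Theorem 2.1]{Fal89}. Extending torsors by means of the affineness of $\GL_{n}/\cG$ is due to Colliot-Th\'el\`ene--Sansuc \cite[\S6]{CTS79}, and similar arguments appear in \cite{Kis10,IKY24,Ino25a}. For shtukas, Mao--Wu \cite{MW26} prove an analogue of Theorem \ref{main realization}, for more general data and levels, by a study of boundary charts.
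\end{rem}

\begin{rem}
The classification of log $p$-divisible groups in \cite[Theorem 3]{Ino25a} is of independent interest. We neither use it nor reprove it.
\end{rem}

\subsection*{Notation and conventions}
\begin{itemize}
\item $k$ is a perfect field of characteristic $p$, and $W\coloneqq W(k)$.
\item $\Vect(A)$ is the category of finite projective modules over a ring $A$.
\item $\Rep$ is the category of representations of $\cG$ on finite free $\bZ_{p}$-modules. An object $V$ is \emph{faithful} if $\cG\to\GL(V)$ is a closed immersion.
\item Tensor functors are $\bZ_{p}$-linear, and isomorphisms between them are tensor isomorphisms. Limits and fiber products of categories are taken in the $2$-categorical sense.
\end{itemize}

\section{Gluing modules over Breuil--Kisin rings}

\subsection{Gluing data}

\begin{setting}\label{setting local}
Let $R$ be a $p$-complete ring which is $p$-completely \'etale over
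\[
W\langle T_{1},\dots,T_{r},T_{r+1}^{\pm1},\dots,T_{d}^{\pm1}\rangle,
\]
and put $t\coloneqq T_{1}\cdots T_{r}$. Let $\fS\coloneqq R[[u]]$ and $E(u)\coloneqq u-p$. Let $\phi$ be the Frobenius lift on $\fS$ with $\phi(T_{i})=T_{i}^{p}$ and $\phi(u)=u^{p}$. The rings $\oR\coloneqq R/p$ and $\oS\coloneqq\oR[[u]]$ are regular, and $t$ is a nonzerodivisor in $\oR$.

For a $(p,u)$-adically complete $\fS$-algebra $A$, we set
\[
A_{\eta}\coloneqq A[1/E(u)]^{\wedge}_{p},\qquad
A_{\circ}\coloneqq A[1/t]^{\wedge}_{(p,u)},\qquad
A_{\circ\eta}\coloneqq (A_{\circ})_{\eta}.
\]
Modulo $p^{n}$, inverting $E(u)$ is the same as inverting $u$. In particular, the reductions of $\fS_{\eta}$, $\fS_{\circ}$ and $\fS_{\circ\eta}$ modulo $p$ are $\oR((u))$, $\oR[1/t][[u]]$ and $\oR[1/t]((u))$.
\end{setting}

\begin{dfn}[Gluing data]
We put
\[
\Glue(A)\coloneqq\Vect(A_{\eta})\times_{\Vect(A_{\circ\eta})}\Vect(A_{\circ}).
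\]
An object is called a \emph{gluing datum}. We write it as $(M_{\eta},M_{\circ})$, and we write $M_{\circ\eta}$ for the common base change to $A_{\circ\eta}$. A gluing datum is \emph{effective} if it lies in the essential image of $\Vect(A)$.
\end{dfn}

\begin{lem}\label{hartogs}
Let $A$ be a $(p,u)$-adically complete and $(p,u)$-completely flat $\fS$-algebra. Then $A=A_{\eta}\times_{A_{\circ\eta}}A_{\circ}$. Consequently, $\Vect(A)\to\Glue(A)$ is fully faithful.
\end{lem}

\begin{proof}
Since $\fS$ is noetherian, $A$ and $A_{\circ}$ are flat over $\fS$ \cite[Tag 0912]{SP}. All four rings are $p$-adically complete, so we may work modulo $p^{n}$. Put $B\coloneqq A/p^{n}$ and $B'\coloneqq A_{\circ}/p^{n}$. By flatness, $u$ is a nonzerodivisor in $B$ and $B'$, and $t$ is a nonzerodivisor in $B/u^{m}$ for every $m$. Thus $B/u^{m}\to B'/u^{m}=(B/u^{m})[1/t]$ is injective. It follows that $B[1/u]/B\to B'[1/u]/B'$ is injective, that is, $B=B[1/u]\times_{B'[1/u]}B'$.

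For the last assertion, tensor the equality $A=A_{\eta}\times_{A_{\circ\eta}}A_{\circ}$ with the projective module $\mathrm{Hom}_{A}(M,M')$, where $M,M'\in\Vect(A)$.
\end{proof}

\subsection{Gluing data of small height}

Each of the rings $\fS$, $\fS_{\eta}$, $\fS_{\circ}$, $\fS_{\circ\eta}$ is free over itself via $\phi$, with basis the monomials $u^{a_{0}}T_{1}^{a_{1}}\cdots T_{d}^{a_{d}}$ for $0\leq a_{i}<p$. Indeed, this can be checked modulo $p$. Hence $\phi^{*}$ is exact, and for a module over any of these rings it can be computed on the underlying $\fS$-module.

\begin{dfn}[Frobenius pairs]
A \emph{Frobenius pair} on an $\fS$-module $N$ consists of linear maps $\varphi\colon\phi^{*}N\to N$ and $\psi\colon N\to\phi^{*}N$ with $\psi\varphi=E(u)^{p-1}$. A Frobenius pair on an object of $\Glue(\fS)$ is defined in the same way.
\end{dfn}

Since $\phi^{*}$ is exact, the kernel and the cokernel of a map of $\fS$-modules compatible with Frobenius pairs inherit Frobenius pairs. The next lemma is the key to this paper.

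\begin{lem}\label{vanishing}
Let $N$ be a finitely generated $\oS$-module with $N[1/t]=0$. If $N$ admits a Frobenius pair, then $N=0$.
\end{lem}

\begin{proof}
Let $J\subset\oS$ be the annihilator of $N$, and let $J_{0}\subset\oR$ be the ideal of constant terms of elements of $J$. By the flatness of $\phi$, the annihilator of $\phi^{*}N$ is $\phi(J)\oS$. Multiplication by $u^{p-1}$ on $\phi^{*}N$ factors through $N$, so $u^{p-1}J\subset\phi(J)\oS$. Thus, for $a\in J$, we can write
\[
u^{p-1}a=\sum_{j}b_{j}c_{j}^{p}\qquad(b_{j}\in\oS,\ c_{j}\in J).
\]
We have $c_{j}^{p}\equiv c_{j}(0)^{p}$ modulo $u^{p}$. Comparing the coefficients of $u^{p-1}$, we find that $a(0)$ lies in the ideal generated by the $c_{j}(0)^{p}$. Therefore $J_{0}=J_{0}^{2}$, and $J_{0}$ is generated by an idempotent. As $J_{0}$ contains a power of the nonzerodivisor $t$, this idempotent is $1$. Hence $J$ contains a unit.
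\end{proof}

\begin{prop}\label{effectivity}
A gluing datum $(M_{\eta},M_{\circ})\in\Glue(\fS)$ which admits a Frobenius pair is effective.
\end{prop}

\begin{proof}
For $n\geq1$, consider the difference map
\[
d_{n}\colon M_{\eta}/p^{n}\oplus M_{\circ}/p^{n}\to M_{\circ\eta}/p^{n},
\]
and put $M_{n}\coloneqq\mathrm{Ker}(d_{n})$ and $Q\coloneqq\mathrm{Coker}(d_{1})$. The $\fS$-modules $M_{n}$ carry Frobenius pairs, compatibly with the maps $M_{n+1}\to M_{n}$. The snake lemma gives exact sequences
\begin{equation}\label{seq lifting}
0\to M_{1}\xrightarrow{p^{n}}M_{n+1}\to M_{n}\to Q.
\end{equation}
Put $N\coloneqq M_{\eta}/p$, $L\coloneqq M_{\circ}/p$ and $\oS_{\circ}\coloneqq\oR[1/t][[u]]$. Then $M_{\circ\eta}/p=L[1/u]=N\otimes_{\oS}\oS_{\circ}$, and we have an exact sequence
\begin{equation}\label{seq mod p}
0\to M_{1}\to N\to L[1/u]/L\to Q\to0.
\end{equation}

\emph{Step 1: $M_{1}$ is finitely generated, and $Q[1/t]=0$.}
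Choose a linear injection $f\colon N\to\oR((u))^{m}$. After multiplying $f$ by a power of $u$, we may assume that its base change to $\oS_{\circ}$ sends $L$ into $\oR[1/t][[u]]^{m}$. Then $f(M_{1})\subset\oR[[u]]^{m}$, so $M_{1}$ is finitely generated.

An element of $L[1/u]$ is a finite sum $\sum a_{j}x_{j}$ with $a_{j}\in\oS_{\circ}$ and $x_{j}\in N$. A large power of $u$ sends each $x_{j}$ into $L$. Hence, modulo $L$, we can truncate the $a_{j}$ to polynomials in $\oR[1/t][u]$. Clearing denominators shows that $Q[1/t]=0$.

\emph{Step 2: $M_{1}[1/u]=N$ and $M_{1}\otimes_{\oS}\oS_{\circ}=L$.}
The first equality is obtained by inverting $u$ in \eqref{seq mod p}. Inverting $t$ instead gives a short exact sequence
\[
0\to M_{1}[1/t]\to N[1/t]\to L[1/u]/L\to0.
\]
Multiplication by $u$ is bijective on the middle term. So the snake lemma shows that the natural map $(M_{1}/u)[1/t]\to L/u$ is bijective. In other words, $M_{1}\otimes_{\oS}\oS_{\circ}\to L$ is bijective modulo $u$. Its source is finitely generated and its target is finite projective, so it is bijective by Nakayama's lemma.

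\emph{Step 3: $M_{1}$ is projective over $\oS$.}
For $i>0$, put $H^{i}\coloneqq\mathrm{Ext}^{i}_{\oS}(M_{1},\oS)$. This module is finitely generated, and its formation commutes with flat base change. Step 2 first gives $H^{i}[1/u]=0$, and then $H^{i}[1/t]=H^{i}\otimes_{\oS}\oS_{\circ}=0$. Moreover, $\phi^{*}H^{i}=\mathrm{Ext}^{i}_{\oS}(\phi^{*}M_{1},\oS)$, so the maps induced by $\psi$ and $\varphi$, in this order, form a Frobenius pair on $H^{i}$. By Lemma \ref{vanishing}, $H^{i}=0$ for all $i>0$. Since $\oS$ is regular, $M_{1}$ is projective.

\emph{Step 4: passage to the limit.}
By \eqref{seq lifting} and induction, each $M_{n}$ is finitely generated. The cokernel of $M_{n+1}\to M_{n}$ is therefore a finitely generated submodule of $Q$, and it carries a Frobenius pair. It vanishes by Step 1 and Lemma \ref{vanishing}. Hence
\[
M\coloneqq M_{\eta}\times_{M_{\circ\eta}}M_{\circ}=\varprojlim_{n}M_{n}
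\]
surjects onto $M_{1}$. The kernel is $pM$ because $M_{\circ\eta}$ is $p$-torsion free. As a submodule of $M_{\eta}\oplus M_{\circ}$, the module $M$ is $p$-adically separated and $p$-torsion free. Since $\fS$ is $p$-adically complete and $M/p=M_{1}$ is finite projective over $\oS$, it follows that $M$ is finite projective over $\fS$. The maps $M\otimes_{\fS}\fS_{\eta}\to M_{\eta}$ and $M\otimes_{\fS}\fS_{\circ}\to M_{\circ}$ are bijective modulo $p$ by Step 2, and hence bijective.
\end{proof}

\subsection{Gluing data with \texorpdfstring{$\cG$}{G}-structure}

\begin{lem}\label{exactness}
Let $C$ be a bounded complex in $\Vect(\fS_{\eta})$ with $\phi^{*}C\cong C$. If $C\otimes_{\fS_{\eta}}\fS_{\circ\eta}$ is exact, then $C$ is exact.
\end{lem}

\begin{proof}
By Nakayama's lemma, it is enough to show that each cohomology module $H$ of $C/p$ vanishes. Since $\phi^{*}H\cong H$, the annihilator $J\subset\oR((u))$ of $H$ is generated by $\phi(J)$. Thus $J=J^{2}$, and $J$ is generated by an idempotent $e$. The complex $C\otimes\fS_{\circ\eta}$ is split exact, so $H$ vanishes after base change along the flat injection $\oR((u))\to\oR[1/t]((u))$. Therefore $e=1$.
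\end{proof}

\begin{prop}\label{torsor gluing}
Let $\cG$ be a reductive group scheme over $\bZ_{p}$ with a faithful representation $V$. Let $\Omega\colon\Rep\to\Glue(\fS)$ be a tensor functor both of whose components are exact. If $\Omega(V)$ is effective, then $\Omega$ comes from an exact tensor functor $\Rep\to\Vect(\fS)$.
\end{prop}

\begin{proof}
For a $\bZ_{p}$-algebra $B$, exact tensor functors $\Rep\to\Vect(B)$ are equivalent to $\cG$-torsors on $\mathrm{Spec}(B)$ \cite[Theorem 19.5.1]{SW20}. Let $M\in\Vect(\fS)$ induce $\Omega(V)$, and put
\[
Y\coloneqq\underline{\mathrm{Isom}}(V\otimes_{\bZ_{p}}\fS,M)/\cG.
\]
A $B$-point of $Y$ is an isomorphism class of $\cG$-torsors $P$ over $B$ equipped with an isomorphism $P\times^{\cG}V\cong M\otimes_{\fS}B$, and such pairs have no nontrivial automorphisms. Since $\cG$ is reductive, $\GL(V)/\cG$ is an affine scheme \cite[Corollary 9.7.7]{Alp14}, and hence so is $Y$. Lemma \ref{hartogs} now gives
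\[
Y(\fS)=Y(\fS_{\eta})\times_{Y(\fS_{\circ\eta})}Y(\fS_{\circ}).
\]
The functor $\Omega$ defines a point of the right-hand side, and the corresponding torsor over $\fS$ induces $\Omega$.
\end{proof}

\section{Extension of prismatic \texorpdfstring{$F$}{F}-crystals}

In this section, $\fX$ is a quasi-compact smooth $p$-adic formal scheme over $W$, and $\cM_{\fX}$ is the log structure of a relative normal crossings divisor with open complement $\fU$. A \emph{framed chart} is an \'etale map $\Spf(R)\to\fX$, with $R$ as in Setting \ref{setting local}, under which the divisor pulls back to $t=0$. Framed charts cover $\fX$.

\subsection{Review on log prismatic \texorpdfstring{$F$}{F}-crystals}

We take $\logX_{\Prism}$ to be the strict absolute log prismatic site. Its objects are log prisms $(A,I,\cM_{A})$ with a strict map $(\Spf(A/I),\cM_{A/I})\to\logX$, and it has the flat topology. Allowing non-strict maps does not change the categories of crystals below \cite[\S5, \S6.1]{Ino25b}. Over $\fU$, this site is the usual prismatic site $\fU_{\Prism}$.

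A \emph{log prismatic $F$-crystal} is a crystal $\cE$ of finite projective $\cO_{\Prism}$-modules with an isomorphism $\varphi_{\cE}\colon(\phi^{*}\cE)[1/\cI_{\Prism}]\isom\cE[1/\cI_{\Prism}]$. These form the category $\Vect^{\varphi}(\logX_{\Prism})$. We say that $\cE$ has \emph{height in $[0,h]$} if $\cI_{\Prism}^{h}\cE\subset\varphi_{\cE}(\phi^{*}\cE)\subset\cE$. A \emph{Laurent $F$-crystal} is a crystal $\cE$ of finite projective modules over the sheaf $\cO_{\Prism}[1/\cI_{\Prism}]^{\wedge}_{p}$ with an isomorphism $\phi^{*}\cE\isom\cE$. We write $\Laur\logX$ for their category.

Let $\Loc(\logX_{\eta})$ be the category of Kummer \'etale $\bZ_{p}$-local systems on the generic fiber. At a log geometric point lying on $s$ branches of the divisor, the log inertia group $\widehat{\bZ}(1)^{s}$ acts on the stalk of such a local system. The local system is called \emph{$p$-Kummer} if the prime-to-$p$ part of this group acts trivially at every log geometric point. This is the meaning of the monodromy condition in Theorem \ref{main extension}.

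\begin{thm}[Bhatt--Scholze, Koshikawa--Yao, Inoue--Koshikawa--Yao]\label{laurent}
\'Etale realization is a tensor equivalence from $\Laur\logX$ to the full subcategory of $p$-Kummer objects in $\Loc(\logX_{\eta})$. It is compatible with restriction to $\fU$, where it gives an equivalence $\Laur(\fU)\simeq\Loc(\fU_{\eta})$.
\end{thm}

\begin{proof}
See \cite[Corollary 3.8]{BS23} for $\fU$. The general case is \cite[Theorem 7.36]{KY25} as corrected in \cite{InKY26}; see also \cite[\S1]{Pen26} for the formulation used here.
\end{proof}

By definition, the functor $T_{\et}$ on $\Vect^{\varphi}(\logX_{\Prism})$ is the composite of $\cE\mapsto\cE[1/\cI_{\Prism}]^{\wedge}_{p}$ with this equivalence. On the interior, we use the following results.

\begin{thm}[Guo--Reinecke, Ansch\"utz--Le Bras]\label{interior}\leavevmode
\begin{enumerate}
\item The functor $T_{\et}\colon\Vect^{\varphi}(\fU_{\Prism})\to\Loc(\fU_{\eta})$ is fully faithful.
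\item The prismatic Dieudonn\'e crystal of a $p$-divisible group $H$ over $\fU$ has height in $[0,1]$, and its \'etale realization is the dual of the Tate module of $H$.
\end{enumerate}
\end{thm}

\begin{proof}
See \cite[Theorem A, Proposition 3.7]{GR24} for (1), and \cite[Theorem 4.74, Proposition 5.25]{ALB23} for (2).
\end{proof}

\begin{construction}[Breuil--Kisin log prisms]\label{bk prism}
Suppose that $\fX=\Spf(R)$ is a framed chart. We give $(\fS,(E(u)))$ the log structure generated by $T_{1},\dots,T_{r}$, with $\delta_{\log}(T_{i})=0$. This object of $\logX_{\Prism}$ covers the final object of the topos \cite[Lemma 5.12]{Ino25b}.

We recall its \v{C}ech nerve $\fS^{(\bullet)}$. Let $(B,J,\cM_{B})$ be an object with a given map from $\fS$. Two lifts to $\cM_{B}$ of a section of $\cM_{B/J}$ differ by a unique element of $1+J$. Hence a second map from $\fS$ has the form $u\mapsto u'$, $T_{i}\mapsto z_{i}T_{i}$. By the \'etaleness of the framing, such maps correspond exactly to elements $u'\in p+J$ and $z_{i}\in1+J$ with $\delta(u')=\delta(z_{i})=0$. Therefore $\fS^{(n)}$ is the prismatic envelope of
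\[
\fS[u_{j},z_{ij}\mid 1\leq i\leq d,\ 1\leq j\leq n]^{\wedge}_{(p,u)},\qquad\delta(u_{j})=\delta(z_{ij})=0,
\]
along the ideal $(E(u),u_{j}-p,z_{ij}-1)$. The elements $u_{j}-p$ and $z_{ij}-1$ form a regular sequence relative to $\fS$. So $\fS^{(n)}$ is a bounded prism which is $(p,u)$-completely flat over $\fS$ \cite[Proposition 3.13]{BS22}.

For $A=\fS^{(n)}$, the rings $A_{\eta}$ and $A_{\circ}$ do not depend on which of the maps $\fS\to A$ is used: $E(u)$ generates the ideal of the prism, and $\Spf(A_{\circ})$ is the open part of $\Spf(A)$ above $\fU$. A map from $A$ to an object of $\fU_{\Prism}$ factors uniquely through $A_{\circ}$. Thus $\fS_{\circ}$ covers the final object for $\fU_{\Prism}$, with \v{C}ech nerve $\fS^{(\bullet)}_{\circ}$.
\end{construction}

\subsection{The extension theorem}

We consider the natural tensor functor
\[
\rho\colon\Vect^{\varphi}(\logX_{\Prism})\to\Glue^{\varphi}\logX\coloneqq\Laur\logX\times_{\Laur(\fU)}\Vect^{\varphi}(\fU_{\Prism}).
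\]
Given an object of the target and a framed chart, we evaluate the two components at $\fS$ and $\fS_{\circ}$. The resulting object of $\Glue(\fS)$ is called the \emph{value} on that chart.

\begin{prop}\label{crystal gluing}
The functor $\rho$ is fully faithful. An object of $\Glue^{\varphi}\logX$ lies in its essential image if its value on every framed chart is effective.
\end{prop}

\begin{proof}
Log prismatic $F$-crystals, and morphisms in both categories, glue in the \'etale topology of $\fX$. So we may assume that $\fX$ is a framed chart.

We first omit the Frobenius structures. By Construction \ref{bk prism} and descent, the source of $\rho$ is then $\varprojlim_{\Delta}\Vect(\fS^{(\bullet)})$, and the target embeds fully faithfully into $\varprojlim_{\Delta}\Glue(\fS^{(\bullet)})$. Each functor $\Vect(\fS^{(n)})\to\Glue(\fS^{(n)})$ is fully faithful by Lemma \ref{hartogs}, and hence so is $\rho$. Suppose that the value of an object comes from $M\in\Vect(\fS)$. By the case $n=1$, its descent datum comes from an isomorphism between the two pullbacks of $M$ to $\fS^{(1)}$. By the case $n=2$, this isomorphism satisfies the cocycle condition. So the object is $\rho(\cE)$ for a crystal $\cE$.

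Now suppose that $\rho(\cE)$ has a Frobenius structure. On $\fU_{\Prism}$, this structure and its inverse have poles of order at most some $m$ along $\cI_{\Prism}$, as can be checked on $\fS_{\circ}$. They are therefore morphisms
\[
\rho(\phi^{*}\cE)\to\rho(\cI_{\Prism}^{-m}\otimes\cE),\qquad
\rho(\cE)\to\rho(\cI_{\Prism}^{-m}\otimes\phi^{*}\cE).
\]
By the previous paragraph, they come from morphisms of crystals which become mutually inverse after inverting $\cI_{\Prism}$. This makes $\cE$ an $F$-crystal. Finally, by faithfulness, a morphism of crystals commutes with the Frobenius structures if its image under $\rho$ does.
\end{proof}

Part (1) of the next theorem is also proved in \cite{Ino25b}, by a different method.

\begin{thm}\label{extension}\leavevmode
\begin{enumerate}
\item The functor $T_{\et}\colon\Vect^{\varphi}(\logX_{\Prism})\to\Loc(\logX_{\eta})$ is fully faithful.
\item Let $\bL\in\Loc(\logX_{\eta})$ be $p$-Kummer. Let $\cE_{\circ}\in\Vect^{\varphi}(\fU_{\Prism})$ have height in $[0,p-1]$, and suppose that $T_{\et}(\cE_{\circ})\cong\bL|_{\fU_{\eta}}$. Then there is $\cE\in\Vect^{\varphi}(\logX_{\Prism})$ with $T_{\et}(\cE)\cong\bL$ and $\cE|_{\fU}\cong\cE_{\circ}$.
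\item Let $\cG$ be a reductive group scheme over $\bZ_{p}$, and let
\[
\nu\colon\Rep\to\Loc(\logX_{\eta}),\qquad\omega_{\circ}\colon\Rep\to\Vect^{\varphi}(\fU_{\Prism})
\]
be exact tensor functors with $T_{\et}\circ\omega_{\circ}\cong\nu|_{\fU_{\eta}}$. Suppose that $\nu$ takes $p$-Kummer values and that $\omega_{\circ}(V)$ has height in $[0,p-1]$ for some faithful $V$. Then there is an exact tensor functor $\omega\colon\Rep\to\Vect^{\varphi}(\logX_{\Prism})$ with $T_{\et}\circ\omega\cong\nu$ and $\omega|_{\fU}\cong\omega_{\circ}$.
\end{enumerate}
\end{thm}

\begin{proof}
Theorem \ref{laurent} identifies $\Glue^{\varphi}\logX$ with the tensor category of triples $(\bL,\cE_{\circ},\iota)$, where $\bL$ is a $p$-Kummer local system, $\cE_{\circ}\in\Vect^{\varphi}(\fU_{\Prism})$, and $\iota\colon T_{\et}(\cE_{\circ})\isom\bL|_{\fU_{\eta}}$. Under this identification, $\rho$ sends $\cE$ to $(T_{\et}(\cE),\cE|_{\fU},\mathrm{id})$.

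(1): The functor $(\bL,\cE_{\circ},\iota)\mapsto\bL$ is fully faithful by Theorem \ref{interior}(1), and $\rho$ is fully faithful by Proposition \ref{crystal gluing}.

(2): On a framed chart, let $\varphi$ be the Frobenius of the value of $(\bL,\cE_{\circ},\iota)$. It is bijective on the component over $\fS_{\eta}$. By the assumption on the height, $\varphi$ and $\psi\coloneqq E(u)^{p-1}\varphi^{-1}$ are also defined on the component over $\fS_{\circ}$, so they form a Frobenius pair. The value is thus effective by Proposition \ref{effectivity}, and Proposition \ref{crystal gluing} gives $\cE$.

(3): The data define a tensor functor $\Omega\colon\Rep\to\Glue^{\varphi}\logX$. Let $\Omega_{\fS}$ be its value on a framed chart. The component of $\Omega_{\fS}$ over $\fS_{\circ}$ is exact because $\omega_{\circ}$ is exact. The component over $\fS_{\eta}$ is then exact by Lemma \ref{exactness}. Moreover, $\Omega_{\fS}(V)$ is effective by the proof of (2). By Proposition \ref{torsor gluing}, $\Omega_{\fS}$ comes from an exact tensor functor $\omega_{\fS}\colon\Rep\to\Vect(\fS)$. In particular, $\Omega_{\fS}(\xi)$ is effective for every $\xi\in\Rep$.

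Proposition \ref{crystal gluing} now shows that $\Omega\cong\rho\circ\omega$ for a tensor functor $\omega$. By Lemma \ref{hartogs}, the evaluation of $\omega$ at $\fS$ is isomorphic to the exact functor $\omega_{\fS}$. Since the prisms $\fS$ cover the final object, $\omega$ is exact.
\end{proof}

\section{Application to Shimura varieties}

\subsection{Monodromy along the boundary}

\begin{setting}\label{setting shimura}
We keep the notation of the introduction, and we use the same models as \cite[\S7.1]{Ino25a}. They are defined by the following choices:
\begin{itemize}
\item an embedding of $(G,X)$ into a Siegel datum, together with a self-dual lattice whose $p$-adic completion $\Lambda$ is a faithful representation of $\cG$ (\cite[Lemma 2.3.1]{Kis10}, \cite[3.3.1]{Kim18});
\item a smooth projective admissible cone decomposition $\Sigma'$ for the Siegel datum, and a smooth projective admissible cone decomposition $\Sigma$ for $(G,X,K)$ which refines the one induced by $\Sigma'$.
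\end{itemize}
Since $G$ splits over an unramified extension of $\bQ_{p}$, the field $E_{v}$ is unramified over $\bQ_{p}$. So $\cO_{E_{v}}=W(k)$, where $k$ is the residue field. By \cite[\S4.1]{Mad19}, $\sS_{K}^{\Sigma}$ is smooth and proper over $W(k)$, and its boundary is a relative normal crossings divisor. It maps to the toroidal compactification of the Siegel modular variety constructed in \cite{FC90}. Pulling back the semi-abelian scheme on the latter, we see that the universal abelian scheme $\sA$ over $\sS_{K}$ extends to a semi-abelian scheme over $\sS_{K}^{\Sigma}$. The local system $\omega_{\et}(\Lambda)$ is the $p$-adic Tate module of $\sA$.

Put $\Sh_{K}^{\Sigma}\coloneqq\sS_{K}^{\Sigma}\otimes E_{v}$. By properness, its analytification is the generic fiber of $\widehat{\sS}_{K}^{\Sigma}$. Restriction to the complement of the boundary identifies Kummer \'etale local systems on this space with \'etale local systems on $\Sh_{K}^{\mathrm{an}}$ \cite[Theorem 4.6.1, Corollary 6.3.4]{DLLZ23}. The exact tensor functor $\omega_{\ket}$ corresponds to $\omega_{\et}$ under this equivalence.
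\end{setting}

\begin{lem}\label{p kummer}
For every $\xi\in\Rep$, the local system $\omega_{\ket}(\xi)$ is $p$-Kummer.
\end{lem}

\begin{proof}
At a generic point of the boundary of $\Sh_{K}^{\Sigma}$, the residue characteristic is zero and $\sA$ has semi-abelian reduction. Hence the inertia group $\widehat{\bZ}(1)$ acts unipotently on the Tate module \cite[Expos\'e IX, Proposition 3.5]{SGA7}. A unipotent element of $\GL(\Lambda)$ topologically generates a pro-$p$ group, so the image of the inertia group in $K_{p}\subset\GL(\Lambda)$ is pro-$p$. Thus $\omega_{\et}(\xi)/p^{n}$ is trivialized by a finite Galois cover whose ramification indices along the boundary divide some $p^{m}$.

\'Etale locally, write the boundary as $T_{1}\cdots T_{r}=0$. By Abhyankar's lemma \cite[Expos\'e XIII, \S5]{SGA1}, $\omega_{\et}(\xi)/p^{n}$ extends to an \'etale local system across the boundary after we adjoin $p^{m}$-th roots of the $T_{i}$. By the uniqueness of Kummer \'etale extensions, this extension is the pullback of $\omega_{\ket}(\xi)/p^{n}$. Therefore the subgroup $p^{m}\widehat{\bZ}(1)^{s}$ of each log inertia group acts trivially on the stalk of $\omega_{\ket}(\xi)/p^{n}$. This subgroup contains the prime-to-$p$ part, and $n$ is arbitrary.
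\end{proof}

\subsection{Log prismatic realization}

\begin{thm}\label{log pris realization}
There is an exact tensor functor
\[
\omega_{\Prism,\log}\colon\Rep\to\Vect^{\varphi}(\logS_{\Prism})
\]
together with an isomorphism $T_{\et}\circ\omega_{\Prism,\log}\cong\omega_{\ket}$. This pair is unique up to unique isomorphism, and $\omega_{\Prism,\log}|_{\widehat{\sS}_{K}}\cong\omega_{\Prism}$.
\end{thm}

\begin{proof}
We apply Theorem \ref{extension}(3) with $\fX=\widehat{\sS}_{K}^{\Sigma}$, $\fU=\widehat{\sS}_{K}$, $\nu=\omega_{\ket}$, $\omega_{\circ}=\omega_{\Prism}$ and $V=\Lambda^{\vee}$. The values of $\nu$ are $p$-Kummer by Lemma \ref{p kummer}. The \'etale realization of $\omega_{\Prism}(\Lambda^{\vee})$ is the dual of the Tate module of $\sA[p^{\infty}]$. By Theorem \ref{interior}, $\omega_{\Prism}(\Lambda^{\vee})$ is thus isomorphic to the prismatic Dieudonn\'e crystal of $\sA[p^{\infty}]$, and it has height in $[0,1]\subset[0,p-1]$. This proves the existence and the assertion on the restriction. The uniqueness follows from Theorem \ref{extension}(1).
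\end{proof}

\begin{rem}
In \cite[\S7.3]{Ino25a}, the comparison isomorphism conjectured by Lovering is deduced from Theorem \ref{log pris realization}, using the realization functor of \cite[Theorem 6.18]{Ino25b} and Faltings' comparison theorem \cite{Fal89}. That deduction depends only on the statement of Theorem \ref{log pris realization}, so it applies to the present construction without change.
\end{rem}

\end{document}
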